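# Hiding a Heavy Higgs Boson from Gluon Fusion: Exact Zeros and the Full Line Shape

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bai, Fan and Hewett showed that one colored weak multiplet can reconcile a heavy Higgs boson with the oblique parameters and remove up to 90% of its gluon-fusion rate. We determine how far this mechanism can go at one loop. First, one color-triplet weak doublet can make the amplitude vanish exactly at any heavy Higgs mass, with the $T$ parameter at its required value and with a stable tree-level vacuum. Because a heavy Higgs boson is broad, we then consider the whole line shape. We show that the top-quark loop is exactly a positive superposition of scalar loops, so that colored scalars can cancel it at all energies at once. An explicit spectrum of $N$ scalars, independent of the Higgs mass, suppresses the cross section by $O(N^{-3})$ uniformly over any bounded energy range. For the squared amplitude integrated over $\ln s$, this rate is optimal among all masses, representations and signs of couplings, and we find the optimal constant in closed form.

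## 1 Introduction

A neutral scalar that couples to the top quark is produced at the LHC mainly through gluon fusion. This process begins at one loop, so colored particles with no role in electroweak symmetry breaking can compete with the top quark. It is natural to ask how much of the production rate they can remove.

Bai, Fan and Hewett [1] studied this question for a heavy Standard Model (SM) Higgs boson. They added one colored scalar multiplet, fixed its mass splitting by the electroweak precision test (EWPT), and found reductions of up to 90% for Higgs masses of 250 and 500 GeV. At the same time, Dobrescu, Kribs and Martin [2] found numerically that a color-octet weak singlet can reduce the rate by more than a factor of ten. They observed that the real and imaginary parts of the amplitude can cancel together. They worked in the narrow-width approximation and noted that the width matters at large masses.

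Destructive interference had appeared earlier for squarks [3]. Later work treated general colored states [4], vacuum instabilities [5], Higgs pair production [6], and the effect of one colored scalar on off-shell production [7, 8]. To our knowledge, none of these studies cancels the top loop over a range of energies, or finds the limit on such a cancellation.

We go beyond them in two ways. With the particle content of Ref. [1], we prove that the on-shell amplitude has an exact zero compatible with the $T$ parameter and with vacuum stability. We then remove the narrow-width restriction, by means of an identity between the fermion and scalar form factors, and find the best asymptotic suppression that $N$ scalars can achieve.

All amplitudes below are one-loop amplitudes, and all numbers are evaluations of the displayed formulas. The observed Higgs boson is light [9], so the present use of these results is for an additional heavy scalar and for off-shell production. We do not claim that our light benchmark spectra survive current direct searches.

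Section 2 derives the identity. Section 3 treats one multiplet and Section 4 treats the line shape. Section 5 discusses collider consequences, and Section 6 concludes. Two appendices contain the longer derivations.

## 2 Form factor analysis

Consider complex colored scalars $\phi_j$ with masses $M_j$, Dynkin indices $C_j$ and interactions $-\lambda_j v\,h|\phi_j|^2$, where $v=246$ GeV. Up to a common factor, the amplitude for $gg\to h^*$ at invariant mass $\sqrt s$ is [1, 2, 4]

$$
\mathcal A(s)=Z(s)-\sum_j w_j\,A_0\!\left(\frac{s}{4M_j^2}\right),\qquad w_j=-\frac{C_j\lambda_jv^2}{M_j^2}. \tag{1}
$$

Here $Z=\sum_qA_{1/2}(s/4m_q^2)$ is the quark contribution. For a real scalar, $w_j$ is halved. Gluons couple diagonally to mass eigenstates, so Eq. (1) covers any colored scalar sector.

The standard form factors are

$$
\begin{aligned}
A_{1/2}(\tau)&=\frac{2[\tau+(\tau-1)f(\tau)]}{\tau^2}=4\int\! d\alpha\, d\beta\,\frac{1-4\alpha\beta}{1-4\alpha\beta\tau-i0},\\
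A_0(\tau)&=\frac{f(\tau)-\tau}{\tau^2}=8\int\! d\alpha\, d\beta\,\frac{\alpha\beta}{1-4\alpha\beta\tau-i0}.
\end{aligned} \tag{2}
$$

The integrals run over $\alpha,\beta\ge0$ with $\alpha+\beta\le1$. For $\tau\le1$ one has $f=\arcsin^2\sqrt\tau$, and both form factors are positive. For $\tau=\cosh^2\theta>1$ one has $f=(\pi/2+i\theta)^2$, and both have positive imaginary parts.

Using $\int d\alpha\,d\beta\,(\alpha\beta)^n=n!^2/(2n+2)!$, the coefficient of $\tau^n$ in $A_0$ is

$$
a(n)=\frac{8\cdot4^n\,\Gamma(n+2)^2}{\Gamma(2n+5)}=\frac{\sqrt\pi\,\Gamma(n+2)}{2(n+2)\,\Gamma(n+5/2)}. \tag{3}
$$

The corresponding coefficient in $A_{1/2}$ is $a(n)$ multiplied by

$$
\frac12\left[\frac{(2n+3)(2n+4)}{(n+1)^2}-4\right]=\frac3{n+1}+\frac1{(n+1)^2}=\int_0^1du\,(3-\ln u)\,u^n .
$$

Summing the series gives

$$
\boxed{\,A_{1/2}(\tau)=\int_0^1du\,(3-\ln u)\,A_0(u\tau)\,} \tag{4}
$$

for $|\tau|<1$. Both sides are analytic in the plane cut along $[1,\infty)$, and $A_0$ is bounded and continuous up to the cut. Equation (4) therefore holds at every physical energy. The top loop equals a continuum of scalar loops with masses $m_t/\sqrt u$ and positive weights.

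We also need the phase of the scalar loop. Above threshold, Eq. (2) gives

$$
\pi\cot\arg A_0=\frac{\pi^2/4-1}{\theta}-\theta-\frac{\sinh^2\theta}{\theta}. \tag{5}
$$

Every term on the right decreases with $\theta$, so $\arg A_0$ rises strictly from $0$ to $\pi$. Whenever ${\rm Im}\,Z(m_h^2)>0$, there is thus exactly one mass $M_*<m_h/2$ for which the scalar loop has the phase of $Z(m_h^2)$.

For the top loop with $m_h>2m_t$, every term in the integral (4) has a smaller phase than $A_0(\tau)$. The integral then has a smaller phase too, and so

$$
m_t<M_*<m_h/2. \tag{6}
$$

For $m_t=173$ GeV and $m_h=500$ GeV, Eq. (5) gives $M_*=238$ GeV.

## 3 Hiding a Heavy Higgs at the Pole Using One QCD-Charged Multiplet

Let $\Phi$ be a complex scalar with color dimension $d_c$, Dynkin index $C$, hypercharge $Y$ and weak generators $t^a$. We take

$$
V=\lambda_H\Big(H^\dagger H-\frac{v^2}2\Big)^2+\Phi^\dagger\Big[\mu^2+\kappa\,H^\dagger H+\kappa'(H^\dagger\sigma^aH)\,t^a\Big]\Phi+\lambda_\Phi(\Phi^\dagger\Phi)^2, \tag{7}
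$$

with $\lambda_H=m_h^2/2v^2$. The isospin components have masses $M_j^2=\mu^2+\lambda_jv^2/2$, ordered as $M_1\le M_2\le\dots$. The $\lambda_j$ are equally spaced, with mean and spacing set by $\kappa$ and $\kappa'$. We may therefore treat the spectrum and $\mu^2$ as independent parameters. The weights are

$$
w_j=2C\left(\mu^2/M_j^2-1\right). \tag{8}
$$

### 3.1 Electroweak Precision Test

For a weak doublet, the oblique corrections are [1]

$$
\Delta T=\frac{d_c\,F}{8\pi s_W^2M_W^2},\qquad |\Delta S|=\frac{d_c|Y|}{6\pi}\ln\frac{M_2^2}{M_1^2},
$$

$$
F=\frac{M_1^2+M_2^2}2-\frac{M_1^2M_2^2}{M_2^2-M_1^2}\ln\frac{M_2^2}{M_1^2}. \tag{9}
$$

With $r=M_2^2/M_1^2>1$, one has $\partial F/\partial M_2^2=\frac12-(r-1-\ln r)/(r-1)^2>0$. Hence $F$ rises from zero to infinity with $M_2$. A prescribed $\Delta T>0$ defines a continuous curve $M_2(M_1)$ for all $M_1>0$.

The logarithmic mean of two numbers exceeds their geometric mean, which gives $F\ge\frac12(M_2-M_1)^2$. Along the curve, therefore,

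$$
M_2-M_1\le\delta_{\max}=\sqrt{16\pi s_W^2M_W^2\,\Delta T/d_c}. \tag{10}
$$

For a color triplet, $\delta_{\max}=158\sqrt{\Delta T}$ GeV. The fit used in Ref. [1] requires $\Delta T=0.32$ for $m_h=500$ GeV and $\Delta T=0.43$ for $m_h=1$ TeV.

### 3.2 Cancellation of the Production Amplitude

The following statement holds for any color and weak representation.

*Suppose ${\rm Im}\,Z(m_h^2)>0$. Take any continuous family of spectra that begins with all masses below $M_*$ and ends with $M_1=m_h/2$. For some member of the family, a real $\mu^2>M_1^2$ gives $\mathcal A(m_h^2)=0$.*

To prove it, write $A_j=A_0(m_h^2/4M_j^2)$. Equations (1) and (8) become

$$
\mathcal A=2C\,(D-\mu^2B),\qquad D=\frac Z{2C}+\sum_jA_j,\qquad B=\sum_j\frac{A_j}{M_j^2}. \tag{11}
$$

We need $D/B$ to be real. Consider

$$
{\rm Im}(D\bar B)=\sum_j\frac{{\rm Im}(Z\bar A_j)}{2CM_j^2}+\sum_{j<k}{\rm Im}(A_j\bar A_k)\left(\frac1{M_k^2}-\frac1{M_j^2}\right). \tag{12}
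$$

If all masses are below $M_*$, then $\arg Z<\arg A_j<\pi$, and the first sum is negative. In the second sum the lighter state has the larger phase, so no term is positive. Thus Eq. (12) is negative at the beginning of the family.

At the end of the family, all $A_j$ are real and positive, and Eq. (12) equals $B\,{\rm Im}Z/2C>0$. Its first zero along the family can be taken before $M_1$ first reaches $m_h/2$. There ${\rm Im}B>0$, and

$$
\mu^2=\frac DB=\frac{{\rm Im}D}{{\rm Im}B}>\frac{\sum_j{\rm Im}A_j}{{\rm Im}B}\ge M_1^2 . \tag{13}
$$

This proves the statement. Nothing was assumed about $Z$ except ${\rm Im}Z>0$, so the light quarks can be included exactly.

Now take the family to be the curve of fixed $\Delta T$. It begins with $M_2<M_*$ whenever $\delta_{\max}<M_*$. For the top loop, Eqs. (6) and (10) guarantee this for a color triplet with any $\Delta T<1.2$.

Below the top threshold the top loop is real. Any $M_1>m_h/2$ on the curve then works, with $\mu^2=D/B$.

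We conclude that *one color-triplet weak doublet cancels the top loop exactly at any Higgs mass, while supplying any prescribed $0<\Delta T<1.2$.*

The $S$ parameter stays small. Above threshold the solution has $M_2\ge M_*>m_t$. For $Y=1/6$ and $\Delta T\le0.43$, Eqs. (9) and (10) then give $|\Delta S|<0.05$. The uncertainty on $S$ in the fit of Ref. [1] is $0.09$.

### 3.3 Vacuum Stability and a Benchmark

A gauge rotation shows that the bracket in Eq. (7) has eigenvalues $\mu^2+\lambda_jH^\dagger H$ for every $H$. Put $\xi=H^\dagger H-v^2/2$. Since $\lambda_1$ is the smallest coupling,

$$
V\ge M_1^2|\Phi|^2+\lambda_H\Big(\xi+\frac{\lambda_1|\Phi|^2}{2\lambda_H}\Big)^2+\Big(\lambda_\Phi-\frac{\lambda_1^2}{4\lambda_H}\Big)|\Phi|^4 . \tag{14}
$$

The color-preserving vacuum is therefore the global tree-level minimum if $\lambda_\Phi\ge\lambda_1^2/4\lambda_H$. This is the condition known for a weak singlet [2]. The coupling $\lambda_\Phi$ does not enter Eq. (1), so the condition can always be met without moving the zero.

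For the case favored in Ref. [1], a $(3,2)_{1/6}$ scalar with $m_h=500$ GeV, the top loop gives $Z=1.774+1.429i$. The zero is at $\mu=380.1$ GeV, with the following spectrum.

| $j$ | $M_j$ (GeV) | $\lambda_j$ | $w_j$ | $A_j$ |
|---|---|---|---|---|
| 1 | 234.55 | $-2.96$ | 1.627 | $0.931+0.879i$ |
| 2 | 311.95 | $-1.56$ | 0.485 | $0.538$ |

This point has $\Delta T=0.32$ and $|\Delta S|=0.015$. Its vacuum is stable for $\lambda_\Phi\ge1.06$.

The example also shows why a zero at the pole is not the end of the problem. At $\sqrt s=450$ GeV the same parameters give $\mathcal A=0.47+1.15i$ and $|\mathcal A/Z|^2=0.27$. This energy lies within one SM width of the pole.

## 4 Hiding the Line Shape Using Several QCD-Charged Scalars

From now on $Z$ is the top loop. Introduce

$$
x=\ln\frac{M^2}{m_t^2},\qquad y=\ln\frac s{4m_t^2},\qquad K(z)=A_0(e^z),
$$

and let $\rho(x)=(3+x)e^{-x}$ for $x\ge0$, with $\rho=0$ otherwise. Equations (1) and (4) combine into

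$$
\mathcal A=\int K(y-x)\,dE(x),\qquad dE=\rho(x)\,dx-\sum_{j=1}^Nw_j\,\delta(x-x_j)\,dx . \tag{15}
$$

Hiding the Higgs boson at all energies is thus the problem of approximating $\rho$ by $N$ point masses.

We measure the remainder by

$$
I=\int_0^\infty\frac{ds}s\,|\mathcal A(s)|^2 . \tag{16}
$$

The Higgs-mediated cross section has the form $\int(ds/s)\,W(s)|\mathcal A|^2$, where $W$ contains the gluon luminosity, the propagator and the decay rate. It is at most $I\max W$ for any line shape. For comparison, the top loop alone contributes about $9.2$ to Eq. (16) from the region $s>4m_t^2$.

We will establish two results.

*For every $N$ there is an explicit spectrum, with all $M_j>m_t$ and all $\lambda_j<0$, such that*

$$
I\le\frac{232\pi^2}{9N^3}<\frac{255}{N^3},\qquad |\mathcal A(s)|\le c\,\frac{1+\max(y,0)}{N^{3/2}}\quad\text{for all }s>0, \tag{17}
$$

*where $c$ is an absolute constant.*

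*Let $I_N$ be the infimum of $I$ over $N$ scalars with arbitrary masses, representations and real couplings of either sign. Then*

$$
\boxed{\ \lim_{N\to\infty}N^3I_N=\frac{\zeta(3)}8\,J^4\simeq56.3\ } \tag{18}
$$

*where*

$$
J=\int_0^\infty\!\sqrt{\rho}\;dx=2\sqrt3+\sqrt{2\pi}\,e^{3/2}\,{\rm erfc}\sqrt{3/2}\simeq4.399 .
$$

The top loop has no zero at real $s\ge0$. Equation (17) therefore gives $|\mathcal A/Z|^2=O(N^{-3})$ uniformly on any bounded energy range. One spectrum works for every Higgs mass and width. At $N=15$, the first bound is already below 1% of the reference value $9.2$.

We derive Eq. (17) next, and Eq. (18) in Appendix B. The tools are classical ones from numerical integration and quantization: Peano kernels, test functions that vanish at the nodes, and meshes adapted to a density [10].

### 4.1 An Explicit Spectrum

Divide the half-line $x\ge0$ into cells. In each cell put one scalar, with $w_j$ equal to the integral of $\rho$ over the cell and $x_j$ equal to the mean of $x$ under $\rho$. Let $\sigma_j^2$ be the variance of $x$ in the cell, and let $E_j$ be the part of $E$ in that cell. Define

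$$
P_j(x)=\int\max(x-x',0)\,dE_j(x'),\qquad P=\sum_jP_j .
$$

Then $P''=E$ as a distribution. Because the weight and the mean are matched, $P_j$ vanishes outside its cell. Jensen's inequality gives $P_j\ge0$. The maximum of $P_j$ is at $x_j$, where it is $w_j/2$ times the mean absolute deviation. Thus

$$
0\le P_j\le w_j\sigma_j/2,\qquad |P_j'|\le w_j . \tag{19}
$$

Appendix A shows that

$$
I\le\frac{\pi^3}2[P]^2,\qquad [P]^2\equiv\int\frac{dk}{2\pi}|k||\hat P(k)|^2=\frac1{2\pi}\iint dx\,dx'\,\frac{|P(x)-P(x')|^2}{(x-x')^2}. \tag{20}
$$

In the double integral, nonnegative functions on different cells have a negative cross term. Hence $[P]^2\le\sum_j[P_j]^2$.

Matching the weight and mean also gives $|\hat E_j(k)|\le w_j\min(2,\,k^2\sigma_j^2/2)$. Since $|\hat P_j|=|\hat E_j|/k^2$, integration over $k$ yields $[P_j]^2\le w_j^2\sigma_j^2/\pi$. Therefore

$$
I\le\frac{\pi^2}2\sum_jw_j^2\sigma_j^2 . \tag{21}
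$$

We choose cells of equal length $\ell=1/N$ in the variable $t=m_t/M=e^{-x/2}$, so that cell $j$ is $(j-1)\ell<t\le j\ell$. In this variable the measure $\rho\,dx$ is $2t\,g(t)\,dt$, with $g=3-2\ln t$. Using $tt'\ln^2(t/t')\le(t-t')^2$, we find

$$
\begin{aligned}
w_j^2\sigma_j^2&=8\iint_jdt\,dt'\;tt'\ln^2(t/t')\,g(t)g(t')\le8\iint_jdt\,dt'\,(t-t')^2g(t)g(t')\\
&\le\frac{16\ell^2}9\Big(\int_jg\,dt\Big)^2\le\frac{16\ell^3}9\int_jg^2dt .
\end{aligned} \tag{22}
$$

The second inequality uses the fact that a decreasing density on $[0,\ell]$ has variance at most $\ell^2/9$. Such a density is the law of a product $UL$ of independent variables, with $U$ uniform on $[0,1]$ and $0\le L\le\ell$. Its variance is at most $\ell\langle L\rangle/3-\langle L\rangle^2/4\le\ell^2/9$.

Since $\int_0^1g^2dt=29$, Eqs. (21) and (22) give the first bound in Eq. (17).

For the second bound, note that $2tg(t)\le6$, so $|P'|\le6/N$. The average of $g$ over cell $j$ is at most $g(j\ell)+2$. Equations (19) and (22) then give $P(x)\le\frac23(5+x)/N^2$ for $x\ge0$.

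Now write $\mathcal A=\int dz\,K'(z)P'(y-z)$. Near threshold, Eq. (2) gives $K'=O(|z|^{-1/2})$ and $K''=O(|z|^{-3/2})$. Both derivatives decay exponentially at large $|z|$.

The region $|z|<1/N$ contributes $O(N^{-1}N^{-1/2})$. In the remaining region we integrate by parts. The boundary terms and the integral of $K''P$ are both $O\big((1+\max(y,0))N^{-2}N^{1/2}\big)$. This completes the proof of Eq. (17).

### 4.2 Couplings, Stability and Electroweak Precision Test

The spectrum is realized by weak singlets with portal couplings $\lambda_jH^\dagger H|\phi_j|^2$, where

$$
\lambda_j=-\frac{m_t^2}{C_jv^2}\,w_je^{x_j}.
$$

For $j\ge2$, Jensen's inequality gives

$$
w_je^{x_j}\le\int_j(3+x)\,dx\le\frac{2(3+2\ln N)}{j-1}. \tag{23}
$$

Only the heaviest few states have sizable couplings. For the heaviest one, $w_1=(4+X)e^{-X}$ and $x_1=X+(5+X)/(4+X)$, with $X=2\ln N$.

At $N=15$, one may take the three heaviest states to be complex octets and the rest to be triplets. Then all $|\lambda_j|<5$. Also $\sum_jC_j=15<21$, so QCD remains asymptotically free.

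The $N^{-3}$ suppression does not rely on large portal couplings. Remove the states with $j\le N^{1/5}$, and add their total weight, which is $O(N^{-8/5}\ln N)$, to the lightest state. The function $K$ is bounded, and shifting it by $b$ changes it by at most $\sqrt b\int|K'|$ in $L^2$. The change in $\mathcal A$ is therefore $o(N^{-3/2})$, both uniformly and in $L^2(dy)$. By Eq. (23), all remaining $\lambda_j$ tend to zero.

With the quartic coupling $(\sum_j\lambda_j|\phi_j|^2)^2/4\lambda_H$, the potential is

$$
V=\lambda_H\Big(\xi+\frac1{2\lambda_H}\sum_j\lambda_j|\phi_j|^2\Big)^2+\sum_jM_j^2|\phi_j|^2 . \tag{24}
$$

Its global minimum preserves color.

Weak singlets do not contribute to $S$ or $T$. The colorless doublet of Ref. [1] can supply the required $\Delta T$ without entering Eq. (1). Choosing its mass parameter and quartic couplings positive adds only nonnegative terms to Eq. (24).

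## 5 Collider Phenomenology

**An additional heavy scalar.** Equations (4), (17) and (18) concern only the loop amplitude. They apply to any CP-even scalar whose top coupling is $\kappa_t$ times the SM value. One rescales the weights by $\kappa_t$ and reads $\lambda_jv$ as the trilinear coupling of that scalar. A single degenerate colored multiplet gives an exact zero above the top threshold precisely when its mass is $M_*$ and its weight is $Z/A_0$.

Direct searches restrict this possibility. For color triplets decaying to two jets, CMS excludes masses of 80–520 GeV and 580–770 GeV [11]. Our light spectra are excluded if they decay in this way.

If all colored scalars are heavier than $m_h/2$, their loops are real, as noted in Ref. [2]. The smallest possible value of $|\mathcal A/Z|^2$ is then $\sin^2\arg Z$, which is $0.39$ at 500 GeV. The exact zero moves above the quoted limits for a sufficiently heavy resonance. At 3 TeV, Eq. (5) gives $M_*=0.86$ TeV.

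**Off-shell production.** The process $gg\to h^*\to ZZ$ can separate a modified top coupling from a contact Higgs–gluon coupling [12]. Equation (4) shows that this separation can fail for light colored states.

Give the top quark the coupling $\kappa_t$, and give our scalars the weights $-(1-\kappa_t)w_j$. The total amplitude is $Z-(1-\kappa_t)\mathcal A$, with $\mathcal A$ bounded by Eq. (17). It reproduces the SM amplitude, including its phase, up to $O(N^{-3/2})$ over any bounded range of virtualities.

**What remains visible.** The cancellation applies to one Higgs boson and two on-shell gluons. Weak-boson fusion is unaffected, and Higgs pair production can be enhanced [1, 6]. We have not included higher-order QCD corrections or hard jet emission, which will leave a residual rate [4].

The limit (18) is a statement about the one-loop amplitude. At large $N$, the scalars also change the running of $\alpha_s$, which limits the number that a perturbative model can contain.

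## 6 Conclusions and Discussion

The 90% reduction found in Ref. [1] can be made complete at one loop without adding a particle. For a colored weak doublet, the three parameters that determine the spectrum and the Higgs couplings suffice to fix $T$ and to cancel both parts of the amplitude. The remaining quartic coupling stabilizes the vacuum.

For a broad resonance, the relevant question is cancellation over a range of energies. Equation (4) gives a continuous scalar spectrum that does this exactly. With $N$ scalars, the smallest integrated remainder is asymptotically $56.3/N^3$. The exponent comes from the square-root threshold of each scalar loop, and couplings of mixed sign improve neither the exponent nor the constant.

It would be useful to know whether Eq. (4) has a counterpart at two loops. Another open question is how much of the Higgs-plus-jet amplitude can be removed together with the inclusive one.

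## Appendix A: The Integrated Amplitude in Fourier Space

If $\int dE\ne0$, then $\mathcal A(0)\neq0$ and $I$ is infinite. We may therefore assume $\int dE=0$. The primitive of $E$ then lies in $L^1\cap L^2$, and $\mathcal A$ is its convolution with the integrable function $K'$.

For $0<{\rm Re}\,p<1$, the Feynman representation (2) gives

$$
\int_0^\infty d\tau\,\tau^{p-1}A_0(\tau)=\frac{\pi e^{i\pi p}}{\sin\pi p}\,a(-p), \tag{25}
$$

with $a$ defined by Eq. (3). To obtain this, integrate first at spacelike $\tau$, where the factor $e^{i\pi p}$ is absent, and then rotate through the upper half-plane.

The integral $\int K'(z)e^{pz}dz$ is $-p$ times Eq. (25), and it extends continuously to ${\rm Re}\,p=0$. We apply Plancherel's theorem. Since $E$ is real, $|\hat E(k)|$ is even, and we may symmetrize in $k$:

$$
I=\int\frac{dk}{2\pi}\,\frac{\pi^2\cosh2\pi k}{\sinh^2\pi k}\,|a(ik)|^2\,|\hat E(k)|^2 .
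$$

Now use

$$
|\Gamma(2+ik)|^2=\frac{\pi k(1+k^2)}{\sinh\pi k},\qquad |\Gamma(\tfrac52+ik)|^2=\frac{\pi(k^2+\frac14)(k^2+\frac94)}{\cosh\pi k}.
$$

The result is

$$
I=\frac{\pi^3}2\int\frac{dk}{2\pi}\,\Omega(k)\,\frac{|\hat E(k)|^2}{|k|^3}, \tag{26}
$$

$$
\Omega(k)=\frac{k^2\big[1+1/(2\sinh^2\pi k)\big]}{k^2+1/4}\cdot\frac{k^2\coth\pi|k|}{k^2+9/4}\cdot\frac{k^2+1}{k^2+4}.
$$

Because $\coth\pi|k|\le1+1/(2\sinh^2\pi k)\le1+1/(2\pi^2k^2)$, each of the three factors is less than one. This proves Eq. (20).

Moreover, $\Omega\to1$ as $|k|\to\infty$, and $|k|^3/\Omega$ is bounded on bounded intervals. For every $\epsilon>0$ there is thus a constant $c_\epsilon$ with

$$
|k|^3/\Omega(k)\le(1+\epsilon)|k|^3+c_\epsilon . \tag{27}
$$

## Appendix B: The Optimal Constant in Section 4

Fix $X>0$ and $0<\epsilon<1$, and put $J_X=\int_0^X\sqrt\rho\,dx$.

### B.1 Lower bound

Take any $N$ scalars with finite $I$. Cut $[0,X]$ at all the points $x_j$ that it contains, and also at a uniform grid of $\lceil\epsilon N\rceil$ steps. This gives $n\le N+\lceil\epsilon N\rceil$ intervals, with lengths $\ell_i\le\ell_{\max}\le X/(\epsilon N)$. Let $\rho_i$ be the minimum of $\rho$ on interval $i$, and define $Q=\sum_i\rho_i^2\ell_i^4$.

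On interval $i$, with local coordinate $0\le r\le\ell_i$, set

$$
\chi=\frac{\rho_i\ell_i^3}{2\pi}\sum_{m\ge1}\frac{1-\cos(2\pi mr/\ell_i)}{m^3}.
$$

Set $\chi=0$ outside $[0,X]$. This function is nonnegative and vanishes at every $x_j$. Whatever the weights $w_j$ are, we therefore have

$$
\int\chi\,dE=\int\chi\rho\,dx\ge\frac{\zeta(3)}{2\pi}Q,\qquad\int\chi^2dx\le\ell_{\max}^3Q . \tag{28}
$$

Next we bound $[\chi']^2$. By Dirichlet's principle, it is the least value of $\iint|\nabla U|^2$ among extensions $U(x,\eta)$ of $\chi'$ to the half-plane $\eta>0$. Above interval $i$, choose

$$
U=\rho_i\ell_i^2\sum_{m\ge1}\frac{\sin(2\pi mr/\ell_i)}{m^2}\,e^{-2\pi m\eta/\ell_i},
$$

and take $U=0$ elsewhere. Each piece vanishes on the vertical sides of its strip, so the pieces join continuously. Mode $m$ in strip $i$ contributes $\pi\rho_i^2\ell_i^4/m^3$ to the energy. Hence

$$
\int\frac{dk}{2\pi}|k|^3|\hat\chi|^2=[\chi']^2\le\pi\zeta(3)\,Q . \tag{29}
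$$

Parseval's formula and the Cauchy–Schwarz inequality, together with Eqs. (26)–(29), give

$$
\Big(\frac{\zeta(3)Q}{2\pi}\Big)^2\le I\cdot\frac2{\pi^3}\Big[(1+\epsilon)\pi\zeta(3)+c_\epsilon\ell_{\max}^3\Big]Q .
$$

Thus $I\ge\zeta(3)Q/[8(1+\epsilon)+o(1)]$.

Hölder's inequality gives $Q\ge(\sum_i\sqrt{\rho_i}\,\ell_i)^4/n^3$. The sum is a Riemann sum with mesh tending to zero, so it tends to $J_X$ uniformly in the choice of scalars. It follows that

$$
\liminf_{N\to\infty}N^3I_N\ge\frac{\zeta(3)J_X^4}{8(1+\epsilon)^4}.
$$

Letting $\epsilon\to0$ and $X\to\infty$ proves the lower bound in Eq. (18).

### B.2 Upper bound

We use the construction of Section 4.1 with different cells.

On $x>X$, take $\lceil\epsilon N\rceil$ cells of equal length in $t$. By Eqs. (21) and (22), they contribute at most $255\,e^{-3X/2}/(\epsilon N)^3$ to the bound on $I$.

On $[0,X]$, take the remaining $n=N-\lceil\epsilon N\rceil$ cells to be the unit intervals of

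$$
r(x)=\frac n{J_X}\int_0^x\sqrt{\rho(x')}\,dx' .
$$

Call their contribution to $P$ the function $P_X$. The cross term between the two regions is negative, as in Section 4.1, so their bounds add.

Within each cell, $\rho$ is constant up to a relative error $O(1/n)$, and the cell length is $J_X/(n\sqrt\rho)$ to the same accuracy. For constant density, $P_j$ is $\rho/2$ times the squared distance to the nearer end of the cell. Therefore

$$
P_X=\frac{J_X^2}{n^2}\,p_n(r),\qquad p_n(r)=p(r)+O(1/n),\qquad p(r)=\tfrac12\,{\rm dist}(r,\mathbb Z)^2 .
$$

The functions $p_n$ are uniformly bounded and uniformly Lipschitz, and they vanish at $r=0$ and $r=n$.

Insert this in the double integral of Eq. (20). For two points inside $[0,X]$,

$$
\frac{dx\,dx'}{(x-x')^2}=\frac{dr\,dr'}{(r-r')^2}\,\big[1+O(|r-r'|/n)\big].
$$

We estimate the errors after removing the factor $J_X^4/n^4$:

- The correction to the measure contributes $O(\ln n)$.
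- Pairs with one point outside the interval contribute $O(\ln n)$.
- Replacing $p_n$ by $p$ changes the numerator by $O(\min\{(r-r')^2,1/n\})$, and hence changes the integral by $O(\sqrt n)$.

The main term is proportional to $n$. The Fourier coefficients of the periodic function $p$ have modulus $(2\pi m)^{-2}$ for $m\neq0$. Hence

$$
\begin{aligned}
\lim_{n\to\infty}n^3[P_X]^2&=\frac{J_X^4}{2\pi}\int_0^1dr\int_{-\infty}^\infty dr'\,\frac{|p(r)-p(r')|^2}{(r-r')^2}\\
&=J_X^4\sum_{m\ne0}\frac{2\pi|m|}{(2\pi m)^4}=\frac{\zeta(3)J_X^4}{4\pi^3}.
\end{aligned}
$$

Equation (20) now gives

$$
\limsup_{N\to\infty}N^3I_N\le\frac{\zeta(3)J_X^4}{8(1-\epsilon)^3}+\frac{255\,e^{-3X/2}}{\epsilon^3}.
$$

Letting first $X\to\infty$ and then $\epsilon\to0$ completes the proof of Eq. (18). All weights in this construction are positive, so negative portal couplings alone attain the limit.
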